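\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{case}{Case}

\def\D{\Delta}
\def\pr{\mathbb{P}}
\def\ex{\mathbb{E}}

\title[Total Edge Irregularity Strength]
{A Short Proof of the Ivan\v{c}o--Jendrol' Conjecture for Large Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pfender proved that a graph with $m\ge 7\times 10^{10}$ edges and maximum
degree $\D$ has total edge irregularity strength
$\max\{\lceil (m+2)/3\rceil,\lceil(\D+1)/2\rceil\}$, as conjectured by
Ivan\v{c}o and Jendrol'. We give a short proof of this theorem, with the same
bound on $m$, that can be checked by hand. It uses one explicit and one random
vertex weighting, and no earlier result on the conjecture. The argument also
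settles the conjecture for all graphs with $\D\le m/2000$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G=(V,E)$ be a finite simple graph with $m\ge 1$ edges and maximum degree
$\D$. Following Ba\v{c}a, Jendrol', Miller and Ryan~\cite{BJMR}, call a
weighting $\hat w:V\cup E\to\{1,\ldots,k\}$ {\em edge irregular} if the $m$ sums
\[
 \hat w(x)+\hat w(xy)+\hat w(y),\qquad xy\in E,
\]
are distinct. The least $k$ that admits such a weighting is the {\em total edge
irregularity strength} $tes(G)$. There are only $3k-2$ possible sums, and only
$2k-1$ for the edges at a vertex of given weight. Hence $tes(G)$ is at least the
value in the following conjecture.

\begin{conjecture}[Ivan\v{c}o and Jendrol'~\cite{IJ}]\label{con}
Unless $G$ is the complete graph on five vertices (up to isolated vertices),
\begin{equation}\label{formula}
 tes(G)=\max\left\{\left\lceil\frac{m+2}{3}\right\rceil,
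 \left\lceil\frac{\D+1}{2}\right\rceil\right\}.
\end{equation}
\end{conjecture}

The known cases include trees~\cite{IJ}, complete and complete bipartite
graphs~\cite{JMS} and, by recent work of Barra, Saputro and Tanaka, cubic
graphs~\cite{BST}. Brandt, Mi\v{s}kuf and Rautenbach~\cite{BMR,BMR2}
proved~\eqref{formula} when the second term attains the maximum, and when
$m>111000\D$. Building on this, Pfender reduced the conjecture to finitely many
values of $m$.\footnote{The preprint~\cite{X} announces the value of $tes(G)$ for
all graphs. We have not been able to check this claim, and it is not among the
results surveyed in~\cite{BST}.}

\begin{theorem}[Pfender~\cite{P}]\label{main}
Every graph with $m\ge 7\times 10^{10}$ edges satisfies~\eqref{formula}.
\end{theorem}

In Section~\ref{mainproof} we give a simpler proof of Theorem~\ref{main}. Its
outline is due to Pfender: pass to ``well guarded'' vertex weightings, treat
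graphs dominated by one or three vertices by spreading weights over a maximal
sparse set, and otherwise fix the vertices of large degree at the two extreme
weights and weight the rest at random. The shape of our distribution, flat with
an atom at each end, is also taken from~\cite{P}, and the use of random
weightings goes back to~\cite{BMR,BMR2}.

Two things are new. First, in the deterministic part we list the edges and then
read off the vertex weights from a single formula (Lemma~\ref{list}). This
replaces the ordering lemma of~\cite{P} and the separate constructions needed
there when its hypotheses fail. It also covers the range of large $\D$, for
which~\cite{P} relies on Brandt, Mi\v{s}kuf and Rautenbach. Second, we choose the
probabilities so that the expectations are bounded by completing a square. This
replaces the computer-assisted optimization and the numerical tables
of~\cite{P}, and absorbs one further case of that proof.

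As a by-product, Section~\ref{maxdegproof} relaxes the condition
$\D\le m/4350$ obtained in~\cite{P} for graphs of any size.

\begin{theorem}\label{maxdeg}
Every graph with $1\le\D\le m/2000$ has
$tes(G)=\left\lceil\frac{m+2}{3}\right\rceil$.
\end{theorem}

For disjoint $X,Y\subseteq V$, the set of edges inside $X$ is $E(X)$ and the set
of edges between $X$ and $Y$ is $E(X,Y)$. The degree and the neighborhood of a
vertex $v$ are $d(v)$ and $N(v)$. Classes of a partition may be empty. The only
results we quote are McDiarmid's inequality and the Caro--Wei bound.

\section{Preliminary Results}

Let $s+1$ be the right side of~\eqref{formula}, so that $m\le 3s+1$ and
$\D\le 2s+1$. We have to show $tes(G)\le s+1$. An edge irregular weighting stays
so on every subgraph, so after adding isolated edges we may assume from now on
that
\[
 m=3s+1\quad\text{and}\quad \D\le 2s+1 .
\]
For a function $w$ on $V$ and an edge $e=xy$, write $w(e)=w(x)+w(y)$. As
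in~\cite{P}, a weighting $w:V\to\{0,\ldots,s\}$ is {\em well guarded} if, for
every integer $0\le i\le 2s$, more than $i$ edges have $w(e)\le i$ and more than
$i$ edges have $w(e)\ge 2s-i$.

\begin{fact}\label{guard}
If $G$ has a well guarded weighting, then $tes(G)\le s+1$.
\end{fact}
\begin{proof}
Sort the edges so that $w(e_0)\le\dots\le w(e_{3s})$. The definition gives
$j-s\le w(e_j)\le j$ for all $j$. Give $e_j$ the weight
$j-w(e_j)\in\{0,\ldots,s\}$, so that its sum is $j$, and then add $1$ to all
vertex and edge weights.
\end{proof}

We have two ways to produce a well guarded weighting. The first starts from a
set $A$ of one or two vertices. For such a set let
\[
 n_A:=s+|A|-1-|E(A)|\in\{s,s+1\}.
\]

\begin{lemma}\label{list}
Let $s\ge 100$, and let $V=A\cup B\cup C$ be a partition with $|A|\in\{1,2\}$ and
$d(x)\le s/2$ for all $x\in C$. Suppose that
\begin{enumerate}
\item[(a)] $|E(A,C)|>n_A$,
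\item[(b)] $|E(B,C)|+|E(B)|\ge n_A$,
\item[(c)] $E(C)=\emptyset$, or both $|E(A,B)|$ and $|E(B,C)|$ are at least $s/2$.
\end{enumerate}
Then $G$ has a well guarded weighting.
\end{lemma}
\begin{proof}
Let $f=|E(C)|$ and $u=s-f$. If $f>0$, the hypotheses provide at least
$(s+1)+s+s/2$ edges outside $E(C)$, so $f\le s/2$. Thus in any case
\[
 u\ge s/2\quad\text{and}\quad f\le\min\{|E(A,B)|,|E(B,C)|\}.
\]
We will list the edges outside $E(C)$ in positions $\ell(e)=0,1,\ldots,2s+u$ and
find a weighting $w$ with
\begin{equation}\label{window}
 w(e)\le \ell(e)\le w(e)+u
\end{equation}
for all listed edges. Then $w$ is well guarded, as the first $i+1$ edges of the
list have $w(e)\le i$ and the last $i+1$ have $w(e)\ge 2s-i$.

Order $B\cup C$ as follows. First comes $C$, by nondecreasing ratio
$|E(x,B)|/|E(x,A)|$, read as $\infty$ if the denominator is $0$. Then comes $B$,
by nondecreasing degree. For $x\in B\cup C$ let $P_x=E(x,A)$, and let $Q_x$ be the
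set of edges from $x$ to later vertices in $B$. We have $|P_x|\le 2\le u$ and
$|Q_x|\le s/2\le u$. For $x\in B$ the latter holds since the $|Q_x|$ later
neighbors of $x$ have degree at least $|Q_x|$, so that $|Q_x|^2\le 2m$.

List $E(A)$ first, then the blocks $P_x$ in order, and then the blocks $Q_x$ in
order. Let $p(x)$ and $q(x)$ be the numbers of edges listed before $P_x$ and
before $Q_x$, and set
\[
 w(x)=\begin{cases}
 0,&\text{for }x\in A,\\
 \min\{s,\ p(x),\ q(x)-s\},&\text{for }x\in B\cup C.
 \end{cases}
\]
By (a), $q(x)>s$ for all $x\in B\cup C$, and $p(x)>s$ for $x\in B$. In particular
$0\le w\le s$. The left inequality in~\eqref{window} holds because $w(e)\le p(x)$
on $P_x$ and $w(e)\le (q(x)-s)+s$ on $Q_x$. An edge in $E(A)$ has
$w(e)=\ell(e)=0$. It remains to check the right inequality on the blocks.

Let $e\in P_x$. Then $\ell(e)-u$ is at most each of the three terms defining
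$w(x)$. It is at most $s$, since at least $s$ edges follow $e$ by (b). It is at
most $p(x)$, since $|P_x|\le u$. It is at most $q(x)-s$, since at least $f$ edges
lie between $e$ and $Q_x$, namely $E(A,B)$ if $x\in C$ and $E(B,C)$ if $x\in B$.

Now let $e=xy\in Q_x$, so $y\in B$. If $w(y)<s$, then $w(y)=q(y)-s$ and
\[
 |E(A,C)|+|E(A,B)|+|E(B,C)|\le q(y)<2s.
\]
By (a) and (c) this forces $f=0$, and so $\ell(e)<q(y)=w(y)+u$, as required.

If $w(y)=s$, we need $\ell(e)-s-u\le w(x)$. The left side is at most $s$, and it
is at most $q(x)-s$ since $|Q_x|\le u$. To compare it with $p(x)$ we may assume
$x\in C$. Let $j$ be the number of edges from $A$ to the vertices up to and
including $x$, so $1\le j\le p(x)-|E(A)|+|A|$. As $C$ is sorted by ratio, these
vertices meet at most the fraction $j/|E(A,C)|$ of $E(B,C)$. By (b) and (a), the
number of edges following $e$ is therefore
\[
 2s+u-\ell(e)\ge\Bigl(1-\frac{j}{|E(A,C)|}\Bigr)n_A>n_A-j\ge s-1-p(x).
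\]
Both ends are integers, so $\ell(e)-s-u\le p(x)$.
\end{proof}

The second construction is random and uses the following inequality.

\begin{theorem}[McDiarmid~\cite{M}]\label{mcd}
Let $X$ be a function of finitely many independent random variables such that
changing the $i$th variable alone changes $X$ by at most $c_i$. Then for
$\lambda>0$,
\[
 \pr(X\le \ex X-\lambda)\le\exp\Bigl(-2\lambda^2\Big/\sum_i c_i^2\Bigr).
\]
\end{theorem}

\begin{lemma}\label{random}
Let $V=S\cup T_0\cup T_1$ be a partition, let $\sigma\ge m/3$, and put
$a_j=|E(T_j,S)|/\sigma$ and $r=3-a_0-a_1$. Given $p_0,p_1,q\ge0$ with sum $1$, let
\[
 F_j(t)=a_j(p_j+qt)+r\bigl(p_j^2+2p_jqt+\tfrac12q^2t^2\bigr),\qquad j=0,1.
\]
Suppose that, for some $\eta$,
\begin{equation}\label{slack}
 F_j(0)\le 1-\eta\quad\text{and}\quad F_j(t)\ge t+\eta
 \qquad(j=0,1;\ 0\le t\le 1),
\end{equation}
and
\begin{equation}\label{error}
 \lambda:=(\eta-0.01)\sigma-(3\sigma-m)-|E(T_0\cup T_1)|
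 >\Bigl(3\sum_{v\in S}d(v)^2\Bigr)^{1/2}.
\end{equation}
Then $G$ has a well guarded weighting.
\end{lemma}
\begin{proof}
Let $Z$ be $0$ with probability $p_0$, be $1$ with probability $p_1$, and be
uniform in $[0,1]$ with probability $q$. Set $\xi(v)=j$ for $v\in T_j$, and let
the $\xi(v)$ with $v\in S$ be independent copies of $Z$. We will obtain $w$ by
rounding $s\xi$.

With $Z'$ an independent copy of $Z$, define a measure of total mass $3$ on
$[0,2]$ by
\[
 \nu(I)=a_0\,\pr(Z\in I)+a_1\,\pr(1+Z\in I)+r\,\pr(Z+Z'\in I).
\]
For $0\le t<1$ we have $\nu[0,t]=F_0(t)$ and $\nu[2-t,2]=F_1(t)$, while
$\nu[0,1)=F_0(1)$ and $\nu(1,2]=F_1(1)$. Hence $F_1(1)\le 3-F_0(1)\le 2-\eta$,
and by convexity $F_1(t)\le 1+t-\eta$ on $[0,1]$. For $1\le t\le 2$ this gives
\[
 \nu[0,t]\ge 3-F_1(2-t)\ge t+\eta,
\]
and for $0\le t<1$ the same bound is part of~\eqref{slack}.

Let $X_t$ count the edges with $\xi(e)\le t$, and $Y_t$ those with
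$\xi(e)\ge 2-t$. Since $r\sigma-|E(S)|=3\sigma-m+|E(T_0\cup T_1)|\ge 0$, we get
for $0\le t\le 2$
\[
 \ex X_t\ge\sigma\,\nu[0,t]-(r\sigma-|E(S)|)\ge (t+0.01)s+\lambda.
\]
By symmetry the same holds for $Y_t$. Changing $\xi(v)$ changes these counts by
at most $d(v)$. By Theorem~\ref{mcd} and~\eqref{error}, each of them is at most
$(t+0.01)s$ with probability at most $\exp(-6)<1/402$. So we can fix an outcome
in which
\[
 X_t,Y_t>(t+0.01)s\quad\text{for all $201$ values }t=0,\,0.01,\ldots,2,
\]
and in which, as happens almost surely, no $s\xi(v)$ lies halfway between two
integers.

Let $w(v)$ be the integer nearest to $s\xi(v)$, so $|w(e)-s\xi(e)|<1$ for every
edge. Given an integer $0\le i\le 2s$, take the value $t$ above with
$ts\le i<(t+0.01)s$. The $X_t>i$ edges with $\xi(e)\le t$ have $w(e)\le i$, and
the $Y_t>i$ edges with $\xi(e)\ge 2-t$ have $w(e)\ge 2s-i$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

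We have $s>2\times10^{10}$, and by Fact~\ref{guard} it suffices to find a well
guarded weighting. Let $\sigma=s+20$. There are three cases, and the first two
share the following choice of a partition.

\begin{claim}\label{choice}
Let $A$ be a set of one or two vertices with degree sum at least $3\sigma/2$ and
$|E(V\setminus A)|\ge n_A$. Let $R=\{x\notin A: d(x)\le s/2\}$. Then
\[
 |V\setminus R|\le 14\quad\text{and}\quad |E(A,R)|\ge 3s/2+4.
\]
Choose $C\subseteq R$ with $|E(A,C)|>n_A$ so that $|E(C)|$ is minimum and, subject
to this, $|C|$ is maximum. Let $B=V\setminus(A\cup C)$. Then either
Lemma~\ref{list} applies, or
\begin{equation}\label{dom}
 |E(A,R\setminus C)|>s/2\text{ and every vertex of $R\setminus C$ has a
 neighbor in $C$.}
\end{equation}
\end{claim}
\begin{proof}
At most $12$ vertices have degree above $s/2$, so $|V\setminus R|\le14$ and
$|E(A,R)|\ge 3\sigma/2-2\cdot 13=3s/2+4$. In particular $C$ exists. If
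$E(C)=\emptyset$, then (a), (b) and (c) hold. Otherwise, deleting from $C$ an end
of an edge of $E(C)$ must destroy (a). Hence $|E(A,C)|\le n_A+2\le s+3$, which
gives the first part of~\eqref{dom}. The second follows from the maximality of
$|C|$.
\end{proof}

If~\eqref{dom} holds, then (a) holds and $|E(A,B)|>s/2$. To apply
Lemma~\ref{list}, we then only have to verify (b) and $|E(B,C)|\ge s/2$.

\begin{case}
Some vertex $v$ has degree $\D\ge 3\sigma/2$.
\end{case}
Let $A=\{v\}$. Then $|E(V\setminus A)|=m-\D\ge s=n_A$, so we may take $R,B,C$ from
Claim~\ref{choice} and assume~\eqref{dom}. This gives
$|E(B,C)|\ge|R\setminus C|>s/2$. Condition (b) says that $|E(C)|\le 2s+1-\D$. By
the choice of $C$, it is enough to find $s+1$ vertices in $U=N(v)\cap R$ that span
at most $2s+1-\D$ edges.

The Caro--Wei bound~\cite{C,W} states that every graph $H$ has an independent set
of size at least $\sum_x 1/(d_H(x)+1)$. Write $d'$ for degrees in $G-v$. We have
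$1/(k+1)\ge(4-k)/6$ for all integers $k\ge0$, and $d'(x)\ge4$ for
$x\in N(v)\setminus U$. So $U$ contains an independent set of size at least
\[
 \sum_{x\in N(v)}\frac{4-d'(x)}{6}\ge\frac{4\D-2(m-\D)}{6}=\D-s-\frac13 .
\]
Start with $\D-s$ independent vertices of $U$. Extend them to a set
$C'\subseteq U$ of size $s+1$ in $2s+1-\D$ steps, always adding a vertex with the
fewest neighbors in the current set. If no step adds more than one edge, then $C'$
is as required. Otherwise each of the at least $s/2$ vertices of $U\setminus C'$
has at least two neighbors in $C'$, and again $|E(C')|\le (m-\D)-s=2s+1-\D$.

\begin{case}
There are three vertices, any two of which have degree sum at least $3\sigma/2$.
\end{case}
Let $A$ be a pair of them minimizing $|E(A,V\setminus A)|$, and let $v$ be the
third. No edge lies in the cuts of all three pairs, so
$|E(A)|+|E(V\setminus A)|\ge\lceil m/3\rceil=s+1$, that is,
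$|E(V\setminus A)|\ge n_A$. Again we may take $R,B,C$ from Claim~\ref{choice} and
assume~\eqref{dom}.

The choice of $A$ implies $d(v)\ge d(x)-2$ for both $x\in A$, so
$d(v)\ge 3s/4+13$. Thus $v\in B\setminus R$, and $v$ has at least $3s/4$ neighbors
in $R$. Each such neighbor $y$ supplies its own edge of $E(B,C)$, namely $vy$ if
$y\in C$ and an edge from $y$ to $C$ otherwise. Hence $|E(B,C)|\ge s/2$. Finally,
\eqref{dom} gives $|E(R\setminus C,C)|\ge|R\setminus C|>s/4$, so
\[
 |E(B,C)|+|E(B)|\ge|E(v,R)|+|E(R\setminus C,C)|>s,
\]
which proves (b).

\begin{case}
Neither of the previous cases occurs.
\end{case}
We apply Lemma~\ref{random} with $\eta=0.06$. Let $T$ consist of $k=20000$
vertices of largest degree, let $D$ be their degree sum, and let $S=V\setminus T$.
Then
\[
 \sum_{v\in S}d(v)^2\le\frac Dk\,(2m-D)\le\frac{m^2}{k}.
\]
Also $3\sigma-m+|E(T)|\le 59+\binom k2<2\times10^8<0.01\sigma$. So for every
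partition $T=T_0\cup T_1$ we have $\lambda>0.04\sigma>m/75$, and~\eqref{error}
holds because $3\cdot75^2<k$. It remains to satisfy~\eqref{slack}.

Write $T=\{v_1,\ldots,v_k\}$ so that $d_i:=|E(v_i,S)|$ is nonincreasing, and call
the sum of the $d_i$ over a subset of $T$ its {\em load}. Start with the classes
$\{v_1\}$ and $\{v_2,v_3\}$. Their loads are below $3\sigma/2$, since Cases~1
and~2 do not occur. Add $v_4,\ldots,v_k$ in turn, each to a class of smallest
current load, and name the final classes $T_0,T_1$ so that $a_0\ge a_1$. If $T_0$
received a vertex, let $v_i$ be the last one. Just before that step $T_1$ was a
class of largest load. So the load of $T_1$ is at least $a_0\sigma-d_i$, and also
at least $d_2+d_3\ge 2d_i$, whence $a_0\le\frac32a_1$. In any event,
\begin{equation}\label{balance}
 a_1\le a_0\le\max\{\tfrac32,\tfrac32a_1\}.
\end{equation}

{\em Suppose first that $a_1\le0.95$.} Then $a_0\le\frac32$ and $r>0$. Let
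\[
 \theta=\frac{a_0^2-a_1^2}{10}\in[0,\tfrac14],\qquad
 \alpha_0=\tfrac32+\theta,\qquad \alpha_1=\tfrac32-\theta,
\]
and take $q=\frac12$ and $p_j=(\alpha_j-a_j)/(2r)$. The $p_j$ are nonnegative with
sum $\frac12$, and $F_j(0)=p_j(a_j+rp_j)\le\alpha_j/2\le\frac78$. Completing the
square in $t$,
\begin{align*}
 4r\,(F_j(t)-t)&=\alpha_j^2-a_j^2-2(2-\alpha_j)\,rt+\tfrac12r^2t^2\\
 &\ge\alpha_j^2-a_j^2-2(2-\alpha_j)^2
 =\tfrac74-\tfrac12(a_0^2+a_1^2)-\theta^2 .
\end{align*}
(The value of $\theta$ is the one that makes this bound the same for $j=0$ and
$j=1$.) Using $\theta^2\le\theta/4$ and $r=3-a_0-a_1$, we obtain
\begin{align*}
 4r\,(F_j(t)-t-0.06)&\ge1.03-a_0(0.525a_0-0.24)-a_1(0.475a_1-0.24)\\
 &\ge 1.03-0.822-0.201>0,
\end{align*}
since the two subtracted terms are largest at $a_0=1.5$ and $a_1=0.95$.
Thus~\eqref{slack} holds.

{\em Suppose now that $a_1>0.95$.} Take $p_0=p_1=0.1$ and $q=0.8$, so that
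$F_j(0)\le0.3$. From~\eqref{balance} and $a_0+a_1\le3$ we get $a_0-a_1\le0.6$,
that is, $a_1+r/2\ge1.2$. Hence $(a_j,r)$ is coordinatewise at least some point of
the segment from $(1.2,0)$ to $(0.95,0.5)$. As $F_j(t)$ is linear and
nondecreasing in $(a_j,r)$, it suffices to check the two ends of this segment.
There $F_j(t)-t$ equals
\[
 0.12-0.04t\qquad\text{and}\qquad 0.06+(0.2-0.4t)^2,
\]
respectively, and both are at least $0.06$ on $[0,1]$. So~\eqref{slack} holds
again, and the proof of Theorem~\ref{main} is complete.
\qed

\section{Graphs with small maximum degree}\label{maxdegproof}

Lemma~\ref{random} needs no lower bound on $m$, and for small $\D$ no vertex has
to be fixed in advance.

\begin{proof}[Proof of Theorem~\ref{maxdeg}]
The first term attains the maximum in~\eqref{formula}, and adding isolated edges
preserves $\D\le m/2000$. Apply Lemma~\ref{random} with $S=V$, $\sigma=m/3$,
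$p_0=p_1=0.3$, $q=0.4$ and $\eta=0.18$. Then
\[
 F_j(t)-t=0.27-0.28t+0.24t^2>0.18
\]
and $F_j(0)=0.27$, which gives~\eqref{slack}. Moreover,
\[
 \lambda^2=(0.17m/3)^2>0.003m^2\ge6m\D\ge3\sum_{v\in V}d(v)^2,
\]
which gives~\eqref{error}. The theorem now follows from Fact~\ref{guard}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJMR} M.~Ba\v{c}a, S.~Jendrol', M.~Miller and J.~Ryan, On irregular total
labellings, {\em Discrete Math.} {\bf 307} (2007), 1378--1388.

\bibitem{BST} A.~Barra, S.~W.~Saputro and H.~Tanaka, Total edge irregularity
strength of cubic graphs, arXiv:2611.16338 (2026).

\bibitem{BMR} S.~Brandt, J.~Mi\v{s}kuf and D.~Rautenbach, On a conjecture about
edge irregular total labelings, {\em J. Graph Theory} {\bf 57} (2008), 333--343.

\bibitem{BMR2} S.~Brandt, J.~Mi\v{s}kuf and D.~Rautenbach, Edge irregular total
labellings for graphs of linear size, {\em Discrete Math.} {\bf 309} (2009),
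3786--3792.

\bibitem{C} Y.~Caro, New results on the independence number, Technical Report,
Tel Aviv University, 1979.

\bibitem{IJ} J.~Ivan\v{c}o and S.~Jendrol', Total edge irregularity strength of
trees, {\em Discuss. Math. Graph Theory} {\bf 26} (2006), 449--456.

\bibitem{JMS} S.~Jendrol', J.~Mi\v{s}kuf and R.~Sot\'{a}k, Total edge irregularity
strength of complete graphs and complete bipartite graphs, {\em Electron. Notes
Discrete Math.} {\bf 28} (2007), 281--285.

\bibitem{M} C.~McDiarmid, On the method of bounded differences, in {\em Surveys in
Combinatorics 1989}, London Math. Soc. Lecture Note Ser. {\bf 141}, Cambridge
University Press, 1989, 148--188.

\bibitem{P} F.~Pfender, Total edge irregularity strength of large graphs,
{\em Discrete Math.} {\bf 312} (2012), 229--237; arXiv:1006.4501.

\bibitem{W} V.~K.~Wei, A lower bound on the stability number of a simple graph,
Bell Laboratories Technical Memorandum 81-11217-9, 1981.

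\bibitem{X} {\em Total edge irregularity strength for graphs}, preprint,
arXiv:1709.04613 (2017).

\end{thebibliography}

\end{document}
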